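# A short proof of Brenier's weak–strong stability theorem for the Dirichlet gradient flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brenier introduced dissipative solutions for the gradient flow of the Dirichlet integral under incompressible transport. He proved a stability inequality comparing them with arbitrary smooth fields, and deduced weak–strong uniqueness. We prove the full inequality, with an explicit constant, by writing one chain-rule identity for two functions and subtracting. The proof needs no auxiliary energy, no term-by-term analysis of a remainder, and no Gronwall lemma.

## 1. The theorem

We work on $\mathbb T^d=(\mathbb R/\mathbb Z)^d$ and fix $T>0$ and an integer $m\ge0$. Write $(f,g)=\int_{\mathbb T^d}f\cdot g\,dx$ and $\|f\|^2=(f,f)$. A subscript $s$ or $t$ denotes the value at that time. As in [1], potentials and velocities have zero mean.

Let $\mathrm{Sol}$ be the space of zero-mean divergence-free $L^2$ vector fields, and let $\mathbb P$ be the orthogonal projection onto it. Set
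$$
K[v]=\tfrac12\|\nabla^m v\|^2\in[0,\infty],\qquad K'[\omega]=(-\Delta)^m\omega,\qquad S_z=\nabla z+\nabla z^T .
$$
For $v,\omega\in\mathrm{Sol}$ with $\omega$ smooth, Parseval's identity gives
$$
\eta_K[v,\omega]:=K[v]-K[\omega]-(K'[\omega],v-\omega)=K[v-\omega]\ge\kappa\|v-\omega\|^2, \tag{1}
$$
where $\kappa=\frac12(2\pi)^{2m}$.

The gradient flow is
$$
\partial_t\varphi+\nabla\cdot(\varphi v)=0,\qquad (-\Delta)^m v=-\mathbb P\,\nabla\cdot(\nabla\varphi\otimes\nabla\varphi). \tag{GF}
$$

**Definition** ([1, §5.1]). Let $B=\nabla\varphi$ be weakly continuous from $[0,T]$ to $L^2$, and let $v\in L^2(0,T;\mathrm{Sol})$. The pair $(B,v)$ is a *dissipative solution* if $\partial_t\varphi+\nabla\cdot(\varphi v)=0$ in distributions and
$$
e^{-rt}\|B_t\|^2+\int_0^t e^{-rs}\Big\{(B,(rI+S_z)B)+2K[v]-2K[z]\Big\}\,ds\le\|B_0\|^2. \tag{D}
$$
Inequality (D) is required for all $t\in[0,T]$, all smooth $\mathrm{Sol}$-valued fields $z$, and all constants $r\ge0$ with $rI+S_z\ge0$ everywhere.

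**Theorem** ([1, Theorem 5.1], with an explicit constant). *Let $(B=\nabla\varphi,v)$ be a dissipative solution. Let $(\beta=\nabla\psi,\omega)$ be any smooth pair on $[0,T]\times\mathbb T^d$ with $\omega$ valued in $\mathrm{Sol}$, and put*
$$
J=-\big(B-\beta,\ \partial_t\beta+\nabla(\omega\cdot\beta)\big)-\big(\mathbb P\,\nabla\cdot(\beta\otimes\beta)+K'[\omega],\ v-\omega\big).
$$
*Let $M=\sup|\Delta\psi|$, and let $\lambda\ge0$ satisfy $\lambda I+S_\omega\ge0$ everywhere. Then, for every $C\ge\lambda+M^2/\kappa$ and every $t\in[0,T]$,*
$$
\|B_t-\beta_t\|^2+\int_0^t e^{C(t-s)}\big\{\eta_K[v_s,\omega_s]-2J_s\big\}\,ds\le e^{Ct}\|B_0-\beta_0\|^2 . \tag{2}
$$
*If $(\psi,\omega)$ solves* (GF), *then $J=0$. If moreover $B_0=\beta_0$, then $B_t=\beta_t$ for all $t$ and $v=\omega$ almost everywhere.*

We may take $\lambda=2\operatorname{Lip}\omega$, and we have $M\le d\operatorname{Lip}\beta$, where Lip is the spatial Lipschitz constant up to time $T$. Thus
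$$
C=2\operatorname{Lip}\omega+2d^2(2\pi)^{-2m}(\operatorname{Lip}\beta)^2
$$
is admissible. This is the dependence asserted in [1].

## 2. Previous proofs and what is new

The only proof of this theorem that I know is in the appendix of [1]. It follows Brenier's earlier proof for magnetic relaxation [2, §3] and has four stages.

1. It constructs an auxiliary energy $N_t\ge\|B_t\|^2$ that solves a linear differential equation.
2. It differentiates the modified error $N_t-2(B_t,\beta_t)+\|\beta_t\|^2$.
3. It expands the remainder in coordinates into a constant part, two linear parts and a quadratic part. Separate integrations by parts show that the constant part vanishes and identify the linear parts. Young's inequality bounds the quadratic part.
4. It integrates the resulting differential inequality by Gronwall's argument and removes $N_t$.

Later general frameworks obtain relative energy inequalities for other notions of solution; see Eiter–Lasarzik [3], Agosti–Lasarzik–Rocca [4] and Cheng–Lasarzik–Thomas [5]. They also carry an auxiliary energy, and inequalities of type (2) are reached through Gronwall's lemma. Another approach, due to Lions [6, §4.4] and used for a related flow by Duan [7], takes a relative inequality as the definition of a solution. Uniqueness is then immediate, but this does not give the implication from (D) to (2).

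The new contribution is the proof below. Its main observation is that all the terms of (D) involving $\varphi$, *including the endpoint terms*, make up a single quadratic form $Q(\varphi)$. This form is the weighted energy balance of the linear operator $\partial_t+\omega\cdot\nabla$. The hypothesis bounds $Q(\varphi)$, and the conclusion follows from a bound on $Q(\varphi-\psi)$. One subtraction relates the two and produces $J$ directly, replacing the expansion in stage 3. Using (D) with $r=C$ from the start removes stages 1, 2 and 4.

This is still a relative energy argument in the tradition of Serrin [8] and Dafermos [9], and the mollification of cross terms is classical. The use of a large exponential weight to make a relative quadratic form positive appears in [7, §3]. No result from the references is used in the proof.

## 3. Proof of the theorem

Taking $z=0$ and $r=0$ in (D) gives $\|B_s\|\le\|B_0\|$ and $\int_0^TK[v]\,ds<\infty$, so all the integrals below are finite. Since $\varphi_s\in H^1$ and $v$ is divergence-free, the transport equation reads $\partial_t\varphi=-v\cdot B\in L^1((0,T)\times\mathbb T^d)$.

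Fix $t$ and $C$, let $d\mu=e^{-Cs}ds$ on $[0,t]$, and put
$$
b=B-\beta,\qquad u=v-\omega,\qquad \eta=\eta_K[v,\omega],\qquad L=\partial_t+\omega\cdot\nabla,
$$
$$
Q(f)=e^{-Ct}\|\nabla f_t\|^2-\|\nabla f_0\|^2+\int\big(\nabla f,(CI+S_\omega)\nabla f\big)\,d\mu .
$$
The transport equation, and (D) with $z=\omega$ and $r=C$, say that
$$
L\varphi=-u\cdot B,\qquad Q(\varphi)\le-2\int\big\{\eta+(K'[\omega],u)\big\}\,d\mu . \tag{3}
$$
Also $\nabla\cdot(\beta\otimes\beta)=\beta\,\Delta\psi+\frac12\nabla|\beta|^2$ and $u\in\mathrm{Sol}$, so
$$
J=-(b,\nabla L\psi)-(\Delta\psi,u\cdot\beta)-(K'[\omega],u). \tag{4}
$$

**Step 1: the identity.** Let $f\in W^{1,1}(0,T;C^2(\mathbb T^d))$. The chain rule gives
$$
2\nabla f\cdot\nabla Lf=L|\nabla f|^2+\nabla f\cdot S_\omega\nabla f .
$$
Integrating against $dx\,d\mu$ and using $\nabla\cdot\omega=0$, we get
$$
Q(f)=2\int(\nabla f,\nabla Lf)\,d\mu .
$$
Write this for $f-\psi$ and for $f$, and subtract. Since $-(\nabla\psi,\nabla Lf)=(\Delta\psi,Lf)$, the result is
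$$
Q(f-\psi)=Q(f)+2\int\big\{(\Delta\psi,Lf)-(\nabla f-\beta,\nabla L\psi)\big\}\,d\mu . \tag{5}
$$

Only first derivatives of $f$ occur in (5), and it remains true for $f=\varphi$. Indeed, let $f^\varepsilon=\rho_\varepsilon*\varphi$ be a standard mollification in space. It is continuous in time, and $\partial_tf^\varepsilon=-\rho_\varepsilon*(v\cdot B)\in L^1(0,T;C^2)$, so (5) applies to it. As $\varepsilon\to0$, we have $\partial_tf^\varepsilon\to\partial_t\varphi$ in $L^1((0,T)\times\mathbb T^d)$. For *every* $s$ we have $\nabla f^\varepsilon_s\to B_s$ in $L^2$, with $\|\nabla f^\varepsilon_s\|\le\|B_0\|$. Hence each term of (5) converges.

**Step 2: the estimate.** Take $f=\varphi$ in (5), insert (3), write $B=\beta+b$, and use (4). This gives
$$
Q(\varphi-\psi)\le\int\big\{2J-2\eta-2(\Delta\psi,u\cdot b)\big\}\,d\mu . \tag{6}
$$
By Young's inequality, (1), and the choice of $C$,
$$
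-2(\Delta\psi,u\cdot b)\le\kappa\|u\|^2+\frac{M^2}{\kappa}\|b\|^2\le\eta+\big(b,(CI+S_\omega)b\big).
$$
The last term is exactly the integrand in $Q(\varphi-\psi)$. It therefore cancels from (6), leaving
$$
e^{-Ct}\|b_t\|^2-\|b_0\|^2\le\int(2J-\eta)\,d\mu .
$$
Multiplying by $e^{Ct}$ gives (2).

If $(\psi,\omega)$ solves (GF), both terms in the definition of $J$ vanish. If also $b_0=0$, then (1) and (2) give $b_t=0$ for all $t$ and $u=0$ almost everywhere. ∎

## 4. Two remarks on the formulation

These remarks concern the match with the statement in [1]. The proof does not use them.

**Choosing $r=C$ is not an extra hypothesis.** Suppose (D) is imposed, for each $z$, only with the smallest admissible $r$. It then holds with every larger $r$. To see this, let $F_r(t)$ be the left side of (D) minus the right side. For $a\ge0$, Fubini's theorem gives
$$
F_{r+a}(t)=e^{-at}F_r(t)+a\int_0^te^{-as}F_r(s)\,ds .
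$$
So $F_r\le0$ on $[0,T]$ implies $F_{r+a}\le0$ on $[0,T]$.

**A sign misprint.** In the arXiv version of [1], the general inequality is (2), but its special case $J=0$ is printed with $-C$ in the exponents. The intended signs are those of (2), as the appendix of [1] and [2, Theorem 3.1] confirm.

Exponential decay is in fact false. Take $\psi=\sin2\pi x_1$, $\varphi=2\psi$ and $v=\omega=0$. Both pairs are stationary solutions of (GF). Inequality (D) holds because $B$ is parallel to the first axis and depends only on $x_1$, so that
$$
(B,S_zB)=2\int|B|^2\,\partial_1z_1\,dx=2\int|B|^2\,\nabla\cdot z\,dx=0 .
$$
Yet $\|B_t-\beta_t\|$ is a nonzero constant.

## References

1. Y. Brenier, *Connections between optimal transport, combinatorial optimization and hydrodynamics*, ESAIM Math. Model. Numer. Anal. 49 (2015), 1593–1605; arXiv:1410.0333. Numbering refers to the arXiv version.
2. Y. Brenier, *Topology-preserving diffusion of divergence-free vector fields and magnetic relaxation*, Comm. Math. Phys. 330 (2014), 757–770; arXiv:1304.4562.
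3. T. Eiter and R. Lasarzik, *Existence of energy-variational solutions to hyperbolic conservation laws*, arXiv:2211.12307.
4. A. Agosti, R. Lasarzik and E. Rocca, *Energy-variational solutions for viscoelastic fluid models*, arXiv:2310.13601.
5. F. Cheng, R. Lasarzik and M. Thomas, *Energy-variational solutions for geodynamical two-phase flows: From logarithmic to double-obstacle potentials by variational convergence*, arXiv:2601.08625.
6. P.-L. Lions, *Mathematical Topics in Fluid Mechanics, Vol. 1: Incompressible Models*, Oxford University Press, 1996.
7. X. Duan, *Magnetohydrodynamic regime of the Born-Infeld electromagnetism*, arXiv:1706.01661.
8. J. Serrin, *The initial value problem for the Navier–Stokes equations*, in *Nonlinear Problems*, University of Wisconsin Press, 1963, 69–98.
9. C. M. Dafermos, *The second law of thermodynamics and stability*, Arch. Rational Mech. Anal. 70 (1979), 167–179.
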